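\documentclass{amsart}

\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sg}{\mathrm{S}\Gamma}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\cross}{cr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Sandpiles, Dominos, and Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Florescu, Morar, Perkinson, Salter, and Xu counted the recurrent sandpiles on a
rectangular grid that are fixed by both central reflections. Their answer is at
once a weighted number of domino tilings, a product of values of Chebyshev
polynomials, and a trigonometric double product. For an even$\times$odd grid it
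is also the number of domino tilings of a M\"obius checkerboard. We give a short
proof of all of these equalities, treating all parities together. No theorem
about tilings or spanning trees is assumed. The main step is a parity count of
crossings, which settles the signs in the Pfaffians of the rectangle and of the
M\"obius strip at the same time.
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

This note concerns an equality between numbers of sandpiles and numbers of domino
tilings. Put grains of sand on the sites of an $M\times N$ grid. A site holding
at least four grains may fire, passing one grain in each of the four directions,
and grains that leave the grid are lost. The stable configurations that can be
reached from every starting point, by adding sand and firing, are called
\emph{recurrent}. They make up Dhar's sandpile group~\cite{Dhar}.

Florescu, Morar, Perkinson, Salter, and Xu~\cite{FMPSX} found that the recurrents
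with left-right and up-down symmetry are counted by domino tilings. For example,
the $4\times4$ grid has $36$ symmetric recurrents, and the $4\times4$
checkerboard has $36$ tilings. The $4\times3$ grid has $71$, which is the number
of tilings of the same checkerboard after it is glued into a M\"obius strip.
Their main result consists of three theorems~\cite[\S4]{FMPSX}, for the
even$\times$even, even$\times$odd, and odd$\times$odd grids.
Theorem~\ref{thm:main} below contains every part of all three.

The proof in~\cite{FMPSX} builds an auxiliary plane graph in each case. It reaches
tilings through the directed matrix-tree theorem and the generalized Temperley
bijection~\cite{KPW}, and it reaches the products through a formula for block
tridiagonal determinants~\cite{Molinari}. For the M\"obius strip, which was first
treated by Brankov and Priezzhev~\cite{BP}, it quotes the formula of Lu and
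Wu~\cite{LW1,LW2}. Perkinson~\cite{Perkinson} has recently replaced this last
step by a bijection, while relying on~\cite{FMPSX} for the rest.

We use none of these results. The symmetric recurrents are counted by the index
of a lattice, which is a product of known eigenvalues. The tilings are counted by
a Pfaffian, and after each domino weight $2$ is split as $\sqrt2\cdot\sqrt2$, one
calculation evaluates it for all the boards. The usual cost of a Pfaffian is the
proof that its terms have the same sign. This has been done by studying the cycles
formed by two superposed tilings~\cite{Kasteleyn,Kuperberg,LW2}, by connecting
tilings with local moves~\cite{Propp}, or by following crossings in drawings of
the graph~\cite{Tesler,Speyer}. Here we number the squares along a snake, and the
signs come down to the fact that an even number of integers lie between an odd
integer and an even one. We quote only the basic description of the sandpile
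group, Cayley's identity $\det=\Pf^2$, and standard facts about Chebyshev
polynomials.

Several ingredients are borrowed. The Pfaffian method and the matrix for the
unweighted rectangle are due to Kasteleyn~\cite{Kasteleyn} and to Temperley and
Fisher~\cite{TF,Fisher}, and we believe that the snake numbering goes back
to~\cite{Fisher}. The matrix for the M\"obius strip and its reduction to blocks
are Lu and Wu's~\cite{LW1}, and the value of those blocks appears in Fibonacci
form in Tesler's solution~\cite{Tesler}. The lattice index is a condensed version
of~\cite[\S2.2]{FMPSX}, and the color count that ends the proof of
Lemma~\ref{lemma:sign} also occurs in~\cite{Perkinson}. What we add is the
crossing count in that lemma, which we have not seen elsewhere, and the reduction
of the whole theorem to it.

\medskip
\centerline{\sc outline}
\smallskip

\noindent\ref{section:sandpiles} {\bf Sandpiles.} The symmetric recurrents are
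counted by the double product.

\noindent\ref{section:matchings} {\bf Matchings and crossings.} The sign and the
weight of a tiling.

\noindent\ref{section:main} {\bf Symmetric recurrents and tilings.} Three small
determinants, followed by the statement and proof of the main theorem.

\noindent\ref{section:conclusion} {\bf Conclusion.} Two questions.

\section{Sandpiles}\label{section:sandpiles}

Throughout, $M$ and $N$ are positive integers, $m:=\lceil M/2\rceil$, and
$n:=\lceil N/2\rceil$. We write $[M]:=\{1,\dots,M\}$ and
\[
s_{h,M}:=\sin\frac{(2h-1)\pi}{2M+2},\qquad\text{so that}\qquad
0<s_{1,M}<\dots<s_{m,M}.
\]

\subsection{Basics}
The \emph{sandpile grid graph} $\sg_{M\times N}$ is the grid graph on
$V:=[M]\times[N]$ together with a sink, joined to the boundary so that each vertex
of $V$ has degree~$4$. Its \emph{reduced Laplacian} $\Delta$ acts on $\Z^V$ by
\[
\Delta f(r,c)=4f(r,c)-f(r-1,c)-f(r+1,c)-f(r,c-1)-f(r,c+1),
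\]
where $f=0$ outside $V$. A \emph{configuration} is a nonnegative element of
$\Z^V$, and it is \emph{stable} if its values are at most $3$. Firing and
recurrence were defined in the introduction. We need one standard fact
(\cite{Dhar}; see~\cite[\S2]{Holroyd}):
\begin{equation}\label{eqn:basic}
\text{each class of $\Z^V/\Delta\Z^V$ contains exactly one recurrent.}
\end{equation}
In particular, the quotient is finite, so $\Delta$ is injective.

\subsection{Symmetric configurations}
An element of $\Z^V$ is \emph{symmetric} if it is fixed by both reflections
$r\mapsto M+1-r$ and $c\mapsto N+1-c$.

\begin{prop}\label{prop:sand}
The number of symmetric recurrents on $\sg_{M\times N}$ is
\[
\prod_{h=1}^m\prod_{k=1}^n\bigl(4s_{h,M}^2+4s_{k,N}^2\bigr).
\]
\end{prop}

\begin{proof}
Let $L\subseteq\Z^V$ be the lattice of symmetric elements. Each reflection $g$
commutes with $\Delta$ and permutes the recurrents. If $\eta$ is the recurrent in
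the class of some $f\in L$, then $g\eta$ is a recurrent in the same class, so
$g\eta=\eta$ by~\eqref{eqn:basic}. Thus the symmetric recurrents are a system of
representatives for $L/(L\cap\Delta\Z^V)$. If $\Delta f$ is symmetric, then
$\Delta gf=\Delta f$, so $f$ is symmetric. Hence $L\cap\Delta\Z^V=\Delta L$, and
the number we want is $[L:\Delta L]=|\det(\Delta|_L)|$.

For $h\in[m]$, the function $u_h(r):=\sin\frac{(2h-1)\pi r}{M+1}$ is fixed by
$r\mapsto M+1-r$, vanishes at $0$ and $M+1$ but not at $1$, and satisfies
\[
2u_h(r)-u_h(r-1)-u_h(r+1)=4s_{h,M}^2\,u_h(r).
\]
These eigenvalues are distinct, so the $u_h$ are linearly independent on $[M]$.
Define $v_k$ on $[N]$ in the same way. The $mn$ products $u_h(r)v_k(c)$ then form
a basis of $L\otimes\R$, and $\Delta$ multiplies them by
$4s_{h,M}^2+4s_{k,N}^2$.
\end{proof}

\section{Matchings and crossings}\label{section:matchings}

The $2m\times2n$ \emph{checkerboard} has a square $(r,c)$ for each row
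$r\in[2m]$ and column $c\in[2n]$. A \emph{domino} is a horizontal or vertical
pair of adjacent squares, and a \emph{tiling} is a partition of the board into
dominos. The \emph{M\"obius checkerboard} allows a third kind of domino, the
\emph{seam dominos}
\[
\sigma_r:=\{(r,1),\,(2m+1-r,2n)\},\qquad r\in[2m].
\]

\subsection{Signs}
Number the squares $1,\dots,4mn$ along a snake that runs down the first column,
up the second, down the third, and so on, and identify each square with its
number. Two pairs of squares \emph{cross} if they can be written $\{u,v\}$ and
$\{u',v'\}$ with $u<u'<v<v'$. For a partition $\tau$ of the squares into pairs,
let $\cross(\tau)$ be the number of crossings. The \emph{Pfaffian} of a
skew-symmetric matrix $K$ indexed by the squares is the following sum over all
such partitions:
\begin{equation}\label{eqn:pf}
\Pf K:=\sum_{\tau}(-1)^{\cross(\tau)}\prod_{\{u<v\}\in\tau}K_{uv}.
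\end{equation}
Cayley's identity says that $(\Pf K)^2=\det K$; see~\cite[\S2]{Stembridge}.

\begin{lemma}\label{lemma:sign}
Every tiling $\tau$ of the M\"obius checkerboard satisfies
\[
(-1)^{\cross(\tau)}=\prod_{\sigma_r\in\tau}(-1)^r.
\]
In particular, $\cross(\tau)$ is even for every tiling of the ordinary
checkerboard.
\end{lemma}

\begin{proof}
Call a horizontal domino \emph{blue} if its left square is in an odd column (see
Figure~\ref{fig:snake}). A vertical domino consists of consecutive numbers and
crosses nothing. Two horizontal dominos in the same two columns are nested, and
two dominos with no column in common do not cross. So crossing horizontal dominos
share exactly one column, and exactly one of them is blue. A horizontal domino
that crosses a seam domino meets column $1$ or $2n$, and so is blue. Thus
\emph{each crossing involves either exactly one blue domino or two seam dominos.}

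Consecutive squares of the snake are adjacent, so the parity of a square's number
is its color in the usual black and white coloring. Hence each horizontal or
vertical domino consists of an odd and an even number. In particular, an even
number of squares lie strictly between the two ends of a blue domino. Some of
these are paired with each other by $\tau$, and the rest correspond one-to-one to
the dominos that cross it. So each blue domino takes part in an even number of
crossings, and modulo~$2$ only the crossings between seam dominos remain.

Since $\sigma_r=\{r,\ r+2m(2n-1)\}$, any two seam dominos cross, and both numbers
in $\sigma_r$ have the parity of $r$. The board has as many odd numbers as even
ones. So if $\tau$ has $j$ seam dominos with $r$ odd, it also has $j$ with $r$
even, and $\cross(\tau)\equiv\binom{2j}{2}\equiv j\pmod 2$.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.65]
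\foreach \x/\y in {0/0,2/0,0/3,2/3}{
  \draw[fill=blue!25,rounded corners=2pt] (\x+0.1,\y+0.1) rectangle (\x+1.9,\y+0.9);
}
\foreach \y in {1,2}{
  \draw[fill=gray!20,rounded corners=2pt] (1.1,\y+0.1) rectangle (2.9,\y+0.9);
  \draw[dashed,rounded corners=2pt] (-0.35,\y+0.1) rectangle (0.9,\y+0.9);
  \draw[dashed,rounded corners=2pt] (3.1,\y+0.1) rectangle (4.35,\y+0.9);
}
\draw[gray] (0,0) grid (4,4);
\foreach \x/\y/\t in {0/3/1,0/2/2,0/1/3,0/0/4,1/0/5,1/1/6,1/2/7,1/3/8,2/3/9,2/2/10,2/1/11,2/0/12,3/0/13,3/1/14,3/2/15,3/3/16}{
  \node at (\x+0.5,\y+0.5) {\small $\t$};
}
\begin{scope}[shift={(5.5,0.5)}]
\foreach \t in {1,...,16}{
  \fill (0.7*\t,0) circle (2pt);
  \node[below] at (0.7*\t,0) {\scriptsize $\t$};
}
\foreach \p/\q in {1/8,4/5,9/16,12/13}{
  \draw[blue,very thick] (0.7*\p,0) to[bend left=80] (0.7*\q,0);
}
\foreach \p/\q in {6/11,7/10}{
  \draw (0.7*\p,0) to[bend left=80] (0.7*\q,0);
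}
\foreach \p/\q in {2/14,3/15}{
  \draw[dashed] (0.7*\p,0) to[bend left=80] (0.7*\q,0);
}
\end{scope}
\end{tikzpicture}
\caption{A M\"obius tiling with nine crossings. The blue dominos $\{1,8\}$ and
$\{9,16\}$ account for four each. The ninth is between $\sigma_2$ and $\sigma_3$
(dashed).}\label{fig:snake}
\end{figure}

\subsection{Weights}
Let $w_N:=1$ if $N$ is even and $w_N:=2$ if $N$ is odd. The \emph{weighted
checkerboard} $B_{M,N}$ is the ordinary $2m\times2n$ checkerboard with the
following weights. A horizontal domino that meets the last column and lies in an
even row has weight $w_N$. A vertical domino that meets the last row and lies in
an even column has weight $w_M$. All other dominos have weight $1$, and the weight
of a tiling is the product of the weights of its dominos.

\begin{lemma}\label{lemma:weights}
No tiling of $B_{M,N}$ changes weight if we instead give weight $\sqrt{w_N}$ to
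every horizontal domino meeting the last column, and weight $\sqrt{w_M}$ to every
vertical domino meeting the last row.
\end{lemma}

\begin{proof}
Each vertical domino in the last column occupies one odd and one even row. So the
horizontal dominos covering the rest of that column lie equally often in odd and
in even rows. The same argument applies to the last row.
\end{proof}

\section{Symmetric recurrents and tilings}\label{section:main}

\subsection{Three determinants}
The Chebyshev polynomials $T_j$ and $U_j$ satisfy $p_j=2xp_{j-1}-p_{j-2}$, with
$T_0=U_0=1$, $T_1=x$, and $U_1=2x$. We recall from~\cite{MH} that
$2T_j=U_j-U_{j-2}$, and that the zeros of $U_{2n}$ and $T_{2n}$ are, respectively,
$\pm\xi_{k,n}$ and $\pm\zeta_{k,n}$ for $k\in[n]$, where
\begin{equation}\label{eqn:xizeta}
\begin{aligned}
\xi_{k,n}&:=\cos\frac{k\pi}{2n+1}=s_{n+1-k,\,2n},\\
\zeta_{k,n}&:=\cos\frac{(2k-1)\pi}{4n}=s_{n+1-k,\,2n-1}.
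\end{aligned}
\end{equation}
Put $P_N:=U_{2n}$ if $N$ is even and $P_N:=2T_{2n}$ if $N$ is odd. In both cases,
\begin{equation}\label{eqn:P}
P_N(x)=2x\,U_{2n-1}(x)-w_N\,U_{2n-2}(x)=\prod_{k=1}^n\bigl(4x^2-4s_{k,N}^2\bigr).
\end{equation}

We use three $2n\times2n$ matrices. Let $E_N$ be the skew-symmetric tridiagonal
matrix with superdiagonal $(1,\dots,1,\sqrt{w_N})$, let
$D:=\diag(1,-1,\dots,1,-1)$, and let $C$ have $1$s in the corners $(1,2n)$ and
$(2n,1)$ and $0$s elsewhere.

\begin{lemma}\label{lemma:det} The following identities hold.
\begin{enumerate}
\item[(a)] $\det(2xI+iE_N)=P_N(x)$.
\item[(b)] $\det(2xD+E_N)=(-1)^nP_N(x)$.
\item[(c)] $\det(2xD+E_{2n}\pm iC)=(-1)^nP_{2n-1}(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (b), negate the $n$ even rows. The matrices in (a) and (b) are then tridiagonal
with diagonal entries $2x$, and the products of their opposite off-diagonal
entries are $1,\dots,1,w_N$. Expansion along the last row shows that the leading
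minor of size $j<2n$ is $U_j(x)$ and that the determinant is the middle expression
in~\eqref{eqn:P}.

For (c), expand $\det(2xD+E_{2n}+\mu C)$ in powers of $\mu$. The constant term is
$(-1)^nU_{2n}(x)$ by (b). The coefficient of $\mu$ is the sum of the cofactors of
the two corners; these come from triangular matrices and equal $1$ and $-1$. The
coefficient of $\mu^2$ is minus the central minor of size $2n-2$, and that minor
is $(-1)^{n-1}U_{2n-2}(x)$, as in (b). For $\mu=\pm i$, the total is
$(-1)^n(U_{2n}-U_{2n-2})=(-1)^n\,2T_{2n}$.
\end{proof}

\subsection{The $M\times N$ sandpile grid graph}

\begin{theorem}[Florescu--Morar--Perkinson--Salter--Xu]\label{thm:main}
Let $M,N\geq1$, $m=\lceil M/2\rceil$, and $n=\lceil N/2\rceil$. The following
numbers are equal:
\begin{enumerate}
\item[(1)] the number of symmetric recurrents on $\sg_{M\times N}$;
\item[(2)] the total weight of the tilings of $B_{M,N}$;
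\item[(3)] $\displaystyle(-1)^{mn}\prod_{h=1}^mP_N(i\,s_{h,M})$;
\item[(4)] $\displaystyle\prod_{h=1}^m\prod_{k=1}^n\bigl(4s_{h,M}^2+4s_{k,N}^2\bigr)$.
\end{enumerate}
If $M$ is even and $N$ is odd, they also equal
\begin{enumerate}
\item[(5)] the number of tilings of the $2m\times2n$ M\"obius checkerboard.
\end{enumerate}
If $M$ is even and $N=1$, they also equal
\begin{enumerate}
\item[(6)] the total weight of the tilings of the $(2m-1)\times2$ checkerboard on
which a horizontal domino has weight $3$ in row $1$ and weight $2$ in rows
$3,5,\dots,2m-1$, and all other dominos have weight $1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The three theorems of~\cite[\S4]{FMPSX} are the cases $(M,N)=(2m,2n)$,
$(2m,2n-1)$, and $(2m-1,2n-1)$. In these cases $B_{M,N}$ is the ordinary, the
``M\"obius-weighted,'' and the ``$2$-weighted'' checkerboard of that paper, and
\eqref{eqn:xizeta} turns (3) and (4) into its products. Part (6) is the form that
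its second theorem takes when $n=1$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\noindent[{\bf(1) $=$ (4) $=$ (3)}]: The first equality is
Proposition~\ref{prop:sand}. For the second, put $x=i\,s_{h,M}$ in~\eqref{eqn:P}.
In particular, (3) is positive.
\medskip

\noindent[{\bf(2) $=$ (3)}]: Let $Z$ be the number in (2), and consider the
skew-symmetric matrix
\[
K:=E_M\otimes D+I\otimes E_N,
\]
indexed by the squares $(r,c)$, with the first factor acting on $r$ and the second
on $c$. The signs in $D$ record the direction of the snake in each column. So for
$u<v$, the entry $K_{uv}$ is the weight given to $\{u,v\}$ in
Lemma~\ref{lemma:weights} if this pair is a domino, and is $0$ otherwise.
By~\eqref{eqn:pf} and Lemma~\ref{lemma:sign}, $\Pf K=Z$.

By Lemma~\ref{lemma:det}(a) and~\eqref{eqn:P}, the matrix $E_M$ has the $2m$
distinct eigenvalues $\pm2i\,s_{h,M}$. Diagonalizing it splits $K$ into the blocks
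$2xD+E_N$ with $x=\pm i\,s_{h,M}$. Since $P_N$ is an even polynomial,
Lemma~\ref{lemma:det}(b) gives
\[
Z^2=\det K=\prod_{h=1}^mP_N(i\,s_{h,M})^2.
\]
Both $Z$ and (3) are nonnegative, so they are equal.
\medskip

\noindent[{\bf(5) $=$ (2)}]: Let $M=2m$ and $N=2n-1$. Define the skew-symmetric
$2m\times2m$ matrix $J$ by $(Jf)(r):=(-1)^rf(2m+1-r)$, and put
\[
K':=E_{2m}\otimes D+I\otimes E_{2n}+J\otimes C.
\]
For $u<v$, the entry $K'_{uv}$ is $1$ if $\{u,v\}$ is a horizontal or vertical
domino, $(-1)^r$ if it is $\sigma_r$, and $0$ otherwise. By
Lemma~\ref{lemma:sign}, each M\"obius tiling contributes $1$ to $\Pf K'$, so
$\Pf K'$ is the number in (5).

Reversing the coordinates anticommutes with $E_{2m}$, and so does alternating
their signs. Hence $J$ commutes with $E_{2m}$. Since $E_{2m}$ has distinct
eigenvalues and $J^2=-I$, each eigenvector of $E_{2m}$ is an eigenvector of $J$
with eigenvalue $i$ or $-i$. So $K'$ splits into blocks $2xD+E_{2n}\pm iC$, one
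for each of the values of $x$ above. By Lemma~\ref{lemma:det}(b) and (c), these
have the same determinants as the blocks of $K$. Thus $\det K'=\det K$, and the
nonnegative numbers $\Pf K'$ and $\Pf K$ are equal.
\medskip

\noindent[{\bf(6) $=$ (2)}]: In a tiling of the $2m\times2$ board $B_{2m,1}$, the
top row is covered by one horizontal domino or by two vertical ones. Delete that
row, and in the second case join the two leftover squares into a horizontal
domino. A tiling of the shorter board that begins with a horizontal domino arises
twice, with weights $2w$ and $w$, where $w$ is the weight of its other dominos.
Every other tiling arises once, with its weight unchanged.
\end{proof}

\begin{example}
Take $M=4$. The two numbers $a=4s_{h,4}^2$ are the roots of $a^2-3a+1$, so they
have sum $3$ and product $1$. For $N=4$, the factors in (3) are $a^2+3a+1=6a$,
with product $36$. For $N=3$, they are $a^2+4a+2=7a+1$, with product
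$49+21+1=71$. These are the counts mentioned in the introduction.
\end{example}

\begin{remark}
The agreement of (1) and (2) can also be seen in the matrices. Since $D$
anticommutes with $E_N$, we have $-K^2=-E_M^2\otimes I-I\otimes E_N^2$. The block
of this matrix on the squares $(2h,2k)$ is the matrix of $\Delta$ on $L\otimes\R$,
in the basis of normalized indicator functions of orbits.
\end{remark}

\section{Conclusion}\label{section:conclusion}
We end with two questions.
\medskip

\noindent{\bf 1.} Our proof compares numbers. The route through spanning trees
in~\cite{FMPSX} also gives, for even $M$ and $N$, a free and transitive action of
the symmetric recurrents on the tilings. Can this action be described directly in
terms of the arc diagrams of Figure~\ref{fig:snake}?
\smallskip

\noindent{\bf 2.} The first paragraph of the proof of
Proposition~\ref{prop:sand} applies to any group of symmetries of the grid. For
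which other groups is the resulting determinant the tiling number of a board
whose signs can be found as in Lemma~\ref{lemma:sign}?

\end{document}
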